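# A proof of Eppstein's conjecture on the number of Hamiltonian cycles in cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein conjectured that every edge of an $n$-vertex cubic graph lies in at most $2^{\lfloor n/3\rfloor}$ Hamiltonian cycles. We prove this bound, which is sharp for every even $n\ge4$. We also show that, with exactly three exceptions, a graph of maximum degree three has at most $2^{n/3}$ Hamiltonian cycles, and we determine when equality holds. All Hamiltonian cycles can be listed in time $2^{n/3}n^{O(1)}$ and polynomial space. The proofs use measure and conquer with one amortized step and need no computer search.

## 1. Introduction

Graphs are simple unless called multigraphs. *Subcubic* means of maximum degree at most three. Let $h(G)$ be the number of Hamiltonian cycles of $G$, and let $h_e(G)$ be the number containing the edge $e$.

### Previous results

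Eppstein [1] proved that $n$-vertex subcubic graphs have $O(2^{3n/8})=O(1.297^n)$ Hamiltonian cycles, and constructed cubic graphs with $2^{n/3}\approx1.2599^n$ of them. He conjectured [1, Section 7] that $h_e(G)\le2^{\lfloor n/3\rfloor}$ for every edge of every cubic graph. The conjecture is also quoted in the form $h(G)\le2^{n/3}$, for instance in [3].

Gebauer [2] improved both the upper bound and the time to list the cycles to $O(1.276^n)$. Horak and Kim [4] proved that a connected cubic graph with $n\ge12$ vertices has at most $4F_{n/2-1}$ perfect matchings, where $F_i$ is the $i$-th Fibonacci number. This implies $h(G)=O(1.2721^n)$, the best previous bound we know. Their result is sharp, so counting all perfect matchings cannot give more.

### New results

We settle both forms of the conjecture.

**Theorem 1.** *Every edge $e$ of an $n$-vertex cubic graph $G$ satisfies $h_e(G)\le2^{\lfloor n/3\rfloor}$.*

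This is sharp for every even $n\ge4$. Write $n=6t+4s$ with $s\in\{0,1,2\}$. Take $t$ copies of $K_{3,3}$ minus an edge and $s$ copies of $K_4$ minus an edge. Join them in a ring by *links* between their vertices of degree two. Each link lies in $4^t2^s=2^{\lfloor n/3\rfloor}$ Hamiltonian cycles.

For $s=0$, call this graph $R_t$; thus $R_1=K_{3,3}$. Let $G_{10}$ consist of two copies of $K_{2,3}$, joined by a perfect matching between their vertices of degree two.

**Theorem 2.** *Every $n$-vertex subcubic graph $G$ satisfies $h(G)\le2^{n/3}$, except $K_4$, $K_{3,3}$ and $G_{10}$, which have $3$, $6$ and $12$ Hamiltonian cycles. Equality holds if and only if $G=R_t$ for some $t\ge2$.*

The growth rate is already forced by excluding 4-cycles from a 2-factor.

**Theorem 3.**

(a) *Every edge of a connected $n$-vertex cubic graph lies in at most $2^{n/3}$ 2-factors that contain no 4-cycle.*

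(b) *A connected $n$-vertex cubic graph without 4-cycles has at most $\frac32\cdot2^{10n/33}=O(1.2338^n)$ perfect matchings.*

(c) *The Hamiltonian cycles of an $n$-vertex subcubic graph can be listed deterministically in time $2^{n/3}n^{O(1)}$ and polynomial space.*

The graphs $R_t$ show that the time in (c) is optimal up to the polynomial factor.

### Method and credit

We follow the strategy that Peng and Xiao [5] use for SAT. They analyse branching with a weighted measure, show that a bottleneck branching is always followed by a good one, and use the surplus of the second to pay for the first. They call this transfer a *shift*, following [7]. Our shift is Lemma 5.

Our measures combine the order and the cyclomatic number of the undecided part of the graph. Branching along paths of degree-two vertices, with vectors $(3,3)$ and $(2,5)$, goes back to Eppstein [1]. Xiao and Nagamochi [6] eliminate bridges by parity and put weights on components. Their travelling-salesman algorithms avoid branching on isolated 4-cycles by computing a minimum spanning tree, whereas a counting argument has to pay for these cycles. Reductions along small cuts and 4-cycles, used in Section 3, are standard tools; compare [4].

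We use the following standard facts.

- The cubic graphs on at most six vertices are $K_4$, $K_{3,3}$ and the triangular prism.
- The cube and $K_{3,3}$ each have six Hamiltonian cycles, four through each edge.
- The only cubic graph of girth at least five on at most ten vertices is the Petersen graph, which is not Hamiltonian.

## 2. Branching on perfect matchings

Call a subcubic graph *open* if none of its components is cubic. Subgraphs of open graphs are open, as are proper subgraphs of connected subcubic graphs.

A perfect matching of $U$ is *admissible* if it contains an edge of every 4-cycle of $U$. Let $\operatorname{pm}(U)$ count all perfect matchings and $\operatorname{am}(U)$ the admissible ones. If $M$ is admissible and $N\subseteq M$, then $M\setminus N$ is admissible in $U-V(N)$. If $e\notin M$, then $M$ is admissible in $U-e$.

Let $c(U)$ be the number of components, and put
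$$k(U)=\tfrac12|V(U)|,\qquad r(U)=|E(U)|-|V(U)|+c(U).$$
Both are nonnegative and additive over components, and neither increases on passing to a subgraph. Deleting a vertex that lies on a cycle decreases $r$ by at least one. Our two measures are
$$\nu=k+r,\qquad \mu=7k+13r.$$

**Bridge reduction.** Suppose all components have even order. A bridge then splits its component into two parts of equal parity. If both are even, the bridge is in no perfect matching, and we delete it. If both are odd, it is in every perfect matching, and we select it and delete its ends.

A *core* is a nonempty, connected, bridgeless, open graph of even order. A core has minimum degree exactly two. It has no cut vertex, since a cut vertex of a bridgeless graph has degree at least four.

In a core that is not a cycle, every vertex of degree two lies on a *thread*. This is a path $a,x_1,\dots,x_t,b$ with $t\ge1$, whose inner vertices have degree two and whose ends have degree three. The ends are distinct, since otherwise the third edge at $a$ would be a bridge.

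A *branching* of a core $C$ is a list of nonempty matchings such that every perfect matching contains at most one of them, and every admissible one contains exactly one. The *drop* of a matching $N$ is the decrease in $(k,r)$ on deleting $V(N)$. The *$\nu$-cost* and *$\mu$-cost* of a branching are
$$\sum_N2^{-\Delta\nu(N)/3}\qquad\text{and}\qquad\sum_N2^{-\Delta\mu(N)/33},$$
where $\Delta\nu(N)$ and $\Delta\mu(N)$ are the corresponding decreases of the measures.

**Lemma 4.** *Let $C$ be a core. If $C$ is not a cycle, fix any thread $a,x_1,\dots,x_t,b$. Then $C$ has a branching whose drops are, coordinatewise, at least those in one of the applicable rows below.*

| Type | Situation | Drops | $\Delta\nu$ | $\nu$-cost $\le$ | $\Delta\mu$ | $\mu$-cost $\le$ |
|---|---|---|---|---|---|---|
| 1 | $C$ a 4-cycle | (2,1), (2,1) | 3, 3 | 1 | unused | unused |
| 2 | $C$ a longer cycle | (3,1), (3,1) | 4, 4 | .794 | 34, 34 | .980 |
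| 3 | $t=1$ | (1,2), (1,2) | 3, 3 | 1 | 33, 33 | 1 |
| 4 | $t\ge3$ odd | (2,2), (2,2) | 4, 4 | .794 | 40, 40 | .864 |
| 5 | $t\ge4$ even | (2,1), (3,2) | 3, 5 | .815 | 27, 47 | .940 |
| 6 | $t=2$, $ab\notin E$ | (1,1), (2,3) | 2, 5 | .945 | 20, 53 | .986 |
| 7 | $t=2$, $ab\notin E$ | (1,1) | 2 | .630 | 20 | .657 |
| 8 | $t=2$, $ab\notin E$ | (2,2), (3,3), (3,3) | 4, 6, 6 | .897 | 40, 60, 60 | .999 |
| 9 | $t=2$, $ab\notin E$ | (3,2), (3,2), (4,3) | 5, 5, 7 | .829 | 47, 47, 67 | .991 |
| 10 | $t=2$, $ab\notin E$ | (4,2), (4,2), (4,2) | 6, 6, 6 | .750 | 54, 54, 54 | .966 |
| 11 | $t=2$, $ab\in E$ | (1,1), (2,2) | 2, 4 | 1.027 | unused | unused |

*Proof.* If $C$ is a cycle, take its two perfect matchings.

Otherwise, let $S=\{a,x_1,\dots,x_t\}$. This set spans $t$ edges, and three edges leave it. Each component of $C-S$ receives at least two of the three, so $C-S$ is connected. Deleting $S$ therefore lowers $r$ by $(t+3)-(t+1)=2$. The same holds with $b$ in place of $a$.

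Every perfect matching alternates along the thread, so the two alternating edge sets form a branching.

- If $t$ is odd, each set covers all the $x_i$ and one end. Both have drop $((t+1)/2,2)$.
- If $t$ is even, one set covers just the $x_i$, and the other also covers both ends. Their drops are at least $(t/2,1)$ and $(t/2+1,2)$.

This gives types 3, 4, 5 and 11.

It remains to treat a thread $a,x,y,b$ with $ab\notin E(C)$. Four edges leave its vertex set, so $W=C-\{a,x,y,b\}$ has one or two components. If $W$ is connected, then $r(C)-r(W)=7-4=3$, which gives type 6.

Suppose $W$ has two components $A,B$. Then $r(C)=r(A)+r(B)+2$. Since $C$ has no cut vertex, each $X\in\{A,B\}$ receives one edge $aa_X$ from $a$ and one edge $bb_X$ from $b$. If $A$ and $B$ have odd order, no perfect matching contains $\{ax,by\}$. Then $\{xy\}$ alone is a branching, of type 7.

Suppose they have even order. Then $a_X\ne b_X$, again because $C$ has no cut vertex. By parity, a perfect matching containing $xy$ matches $a$ and $b$ into the same component. Hence
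$$N_0=\{ax,by\},\qquad N_A=\{xy,aa_A,bb_A\},\qquad N_B=\{xy,aa_B,bb_B\}$$
form a branching, with drops at least $(2,2),(3,2),(3,2)$. Each $X\in\{A,B\}$ now gives an improvement.

- If $a_X$ lies on a cycle of $X$, our bound on the drop of $N_X$ improves by $(0,1)$.
- Otherwise, each component of $X-a_X$ is joined to $a_X$ by exactly one edge. One of these components has odd order, and its joining edge belongs to every perfect matching of $X$. Add this edge to the two matchings other than $N_X$. Each of their drops improves by at least $(1,0)$.

We obtain type 8, 9 or 10 according as the first alternative occurs twice, once or never.

The costs follow by direct evaluation. The closest case is the $\mu$-cost of type 8, where $2^{-20/33}<0.657$ and $0.657^2+2\cdot0.657^3<0.999$. ∎

Only type 11 has $\nu$-cost greater than one. We repair it by a shift.

**Lemma 5.** *Every core has a branching of $\nu$-cost at most one.*

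*Proof.* By Lemma 4, we may assume that the core $C$ has a thread $a,x,y,b$ with $ab\in E(C)$. Let $a',b'$ be the third neighbours of $a,b$. If $a'=b'$, at most one edge leaves $\{a,x,y,b,a'\}$, which is impossible in a connected bridgeless graph of even order. So $a'\ne b'$.

*Case 1: $a'b'\in E(C)$.* An admissible matching containing $ax$ and $by$ must contain $a'b'$, because of the 4-cycle $aa'b'b$. Thus $\{xy\}$ and $\{ax,by,a'b'\}$ form a branching. They lower $\nu$ by at least $2$ and $5$, so the cost is less than one.

*Case 2: $a'b'\notin E(C)$.* We claim that $C'=C-\{x,y\}$ is a core. It is connected, open and of even order. Each of its edges other than $ab$ lies on a cycle of $C$ different from $axyb$. If that cycle uses the thread, reroute it through $ab$. Finally, a cycle of $C'$ through $aa'$ must use $ab$. So $C'$ is bridgeless.

In $C'$, the adjacent vertices $a,b$ have degree two, and their other neighbours $a',b'$ are nonadjacent. Hence $C'$ is not a 4-cycle. If it is not a cycle, the thread containing $a,b$ has $t\ge2$, and its ends are nonadjacent if $t=2$.

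Lemma 4 therefore gives a branching of $C'$ whose type is not 1, 3 or 11. Its $\nu$-cost is at most that of type 6, namely $3\cdot2^{-5/3}$. Add $xy$ to each of its matchings, and append $\{ax,by\}$ to the list. The result is a branching of $C$ with $\nu$-cost at most
$$2^{-2/3}\cdot3\cdot2^{-5/3}+2^{-4/3}=5\cdot2^{-7/3}=(125/128)^{1/3}<1.\qquad∎$$

**Proposition 6.** *Let $U$ be open.*

(a) *We have $\operatorname{am}(U)\le2^{\nu(U)/3}$. The admissible matchings can be listed in time $2^{\nu(U)/3}|V(U)|^{O(1)}$ and polynomial space.*

(b) *If $U$ has no 4-cycle, then $\operatorname{pm}(U)\le2^{\mu(U)/33}$.*

*Proof.* Use the following recursion.

1. If the current graph is empty, report the selected edges.
2. If it has a component of odd order, stop.
3. If it has a bridge, apply the bridge reduction and continue.
4. Otherwise every component is a core. Take the branching of Lemma 5 in one component. For each of its matchings $N$, select $N$, delete $V(N)$ and recurse.

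Every admissible matching is reported exactly once. Any other reported matching can be recognized and discarded.

The measure $\nu$ is nonnegative, reductions do not increase it, and every branching has cost at most one. By induction on $|V(U)|+|E(U)|$, the search tree has at most $2^{\nu(U)/3}$ leaves. Its depth is linear, and each step takes polynomial time. This proves (a).

For (b), all perfect matchings are admissible, and types 1 and 11 never occur. Apply the same induction to $\mu$, using the branchings of Lemma 4. ∎

*Proof of Theorem 3.* A connected open graph on $2j$ vertices has at most $3j-1$ edges, so it has $r\le j$. Hence an open graph $U$ without odd components satisfies
$$\nu(U)\le|V(U)|,\qquad\mu(U)\le10|V(U)|.$$
If $U$ has an odd component, it has no perfect matching and the recursion stops at once.

Let $G$ be connected and cubic, so that $G-e$ is open. If a 2-factor contains $e$ and has no 4-cycle, its complement is an admissible matching of $G-e$. This gives (a).

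For (b), sum the bound $\operatorname{pm}(G-e)\le2^{10n/33}$ over the three edges at a vertex. Every perfect matching of $G$ is counted twice.

For (c), we may assume that $G$ is connected, has minimum degree at least two, and has $n>4$. If $G$ is not cubic, the edges outside a Hamiltonian cycle form an admissible matching of the open graph induced by the vertices of degree three. If $G$ is cubic, fix a vertex $u$ and list the admissible matchings of $G-u-v$ for each neighbour $v$, adding $uv$ to each. In both cases, output the complements that are Hamiltonian cycles. ∎

## 3. Reductions for the exact bounds

**Lemma 7.** *Suppose Theorem 1 holds for all cubic graphs with at most $m$ vertices. If $J$ is subcubic, is not cubic, and has at most $m$ vertices of degree three, then $h(J)\le2^{\lfloor m/3\rfloor}$.*

*Proof.* Assume $h(J)\ge2$, and delete all edges that lie in no Hamiltonian cycle. Suppress the vertices of degree two to obtain a cubic multigraph $J^*$. It has no loops, since $J$ is 2-connected.

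Call an edge of $J^*$ *forced* if it comes from a path with an inner vertex. A forced edge exists, and every Hamiltonian cycle of $J$ traverses all forced edges. Since $J$ is simple, at least one of any two parallel edges is forced.

If $J^*$ had two vertices, two of its three edges would be forced, giving $h(J)\le1$. So $J^*$ has at least four vertices. An edge parallel to a forced edge would then be traversed by no Hamiltonian cycle of $J$. Hence $J^*$ is simple. Apply Theorem 1 to a forced edge. ∎

Call a cubic graph *internally 4-edge-connected* if at least four edges leave every vertex set $S$ with $2\le|S|\le n-2$. For $n\ge6$, such a graph has no triangle. A Hamiltonian cubic graph that is not internally 4-edge-connected admits one of the next two decompositions.

**Two-edge cuts.** Suppose $G$ has a 2-edge cut with sides $S_1,S_2$. Its edges are disjoint, since $G$ has no bridge. Let $J_i$ be obtained by contracting the side opposite $S_i$ to one vertex. It is a simple non-cubic graph with $|S_i|$ vertices of degree three. Every Hamiltonian cycle uses both cut edges, so
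$$h(G)=h(J_1)\,h(J_2).\tag{1}$$

**Three-edge cuts.** Suppose $G$ is 3-edge-connected and has a cut $\{f_1,f_2,f_3\}$ with at least two vertices on each side. These edges are disjoint, since moving a common end across the cut would give a smaller cut.

Contracting one side or the other gives 3-edge-connected cubic graphs $G_1,G_2$. Their orders satisfy $n_1+n_2=n+2$ and $n_1,n_2<n$. A Hamiltonian cycle omits exactly one cut edge, so
$$h(G)=\sum_{i=1}^3h(G_1-f_i)\,h(G_2-f_i).\tag{2}$$
Put $\beta=\max_i h(G_2-f_i)$. The same correspondence gives
$$h(G)\le\beta\,h(G_1),\qquad h_e(G)\le\beta\,h_e(G_1)\quad\text{for }e\in E(G_1).\tag{3}$$

**Four-cycles.** Now let $G$ be internally 4-edge-connected, with $n\ge8$, and not the cube. Let $Q=v_1v_2v_3v_4$ be a 4-cycle, and let $u_i$ be the neighbour of $v_i$ outside $Q$, with indices modulo four. The $u_i$ are distinct. Otherwise there would be a triangle, or a set of five vertices with at most three edges leaving it.

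In this setting, define cubic multigraphs $G_1,G_2$ on $n-4$ vertices by adding two *new* edges to $G-V(Q)$. For $G_1$ add $u_1u_2$ and $u_3u_4$. For $G_2$ add $u_2u_3$ and $u_4u_1$.

At least one of them is simple. Otherwise, by symmetry, $u_1u_2,u_2u_3\in E(G)$. At most three edges then leave $V(Q)\cup\{u_1,u_2,u_3\}$, so $u_4$ is the only remaining vertex and $G$ is the cube. We label $Q$ so that $G_2$ is simple.

Let $h^*(G_j)$ count the Hamiltonian cycles of $G_j$ that use a new edge. For $e\in E(G)\setminus E(Q)$, let $e_j$ be the new edge of $G_j$ at $u_i$ if $e=u_iv_i$, and let $e_j=e$ otherwise.

**Lemma 8.**

(a) *If $G_1$ is simple, then*
$$h(G)\le h^*(G_1)+h^*(G_2),\qquad h_e(G)\le h_{e_1}(G_1)+h_{e_2}(G_2).$$

(b) *Otherwise there are non-cubic subcubic graphs $J,J'$, each with at most $n-6$ vertices of degree three, such that*
$$h(G)\le h(G_2)+h(J)+h(J').$$
*Moreover, $h_e(G)\le h_{e_2}(G_2)+h(J)+h(J')$, except possibly when $G_1$ has two pairs of parallel edges and $e$ has an end in $Q$.*

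*Proof.* Let $H$ be a Hamiltonian cycle of $G$. The edges of $Q$ outside $H$ form a nonempty matching.

If this matching is a single edge $v_iv_{i+1}$, then $H$ runs from $u_i$ through all of $Q$ to $u_{i+1}$. Replace that path by the new edge $u_iu_{i+1}$. If the matching has two edges, then $H$ contains two disjoint paths of the form $u_iv_iv_{i+1}u_{i+1}$. Replace both by the corresponding new edges.

In each case we get a Hamiltonian cycle of $G_1$ or $G_2$ that uses a new edge. This map is injective. If $e\in H$ and the image lies in $G_j$, then the image contains $e_j$. This proves (a).

For (b), note that a Hamiltonian cycle of $G_1$ cannot use two parallel edges. If $G_1$ has exactly one parallel pair, obtain $J$ and $J'$ by deleting one or the other edge of that pair.

Suppose $G_1$ has two parallel pairs. Obtain $J$ by deleting the old $u_1u_2$ and the new $u_3u_4$. Obtain $J'$ by deleting the new $u_1u_2$ and the old $u_3u_4$. These graphs account for the images in $G_1$ that use exactly one new edge.

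In an image using both new edges of $G_1$, replace them by their old parallels. This gives, injectively, a Hamiltonian cycle of $G_2$ with no new edge. No such cycle was an image before. The replacement preserves $e$ if $e$ has no end in $Q$. ∎

When no useful 4-cycle remains, we apply Proposition 6(b). Put
$$p(n)=\big\lfloor2^{(10n-66)/33}\big\rfloor.$$

| $n$ | 8 | 10 | 12 | 14 | 16 | 18 | 20 |
|---|---|---|---|---|---|---|---|
| $p(n)$ | 1 | 2 | 3 | 4 | 7 | 10 | 16 |
| $2^{\lfloor n/3\rfloor-2}$ | 1 | 2 | 4 | 4 | 8 | 16 | 16 |

For $n\ge22$ we have $10n/33\le(n-2)/3\le\lfloor n/3\rfloor$. Together with the table, this gives
$$4p(n)\le2^{\lfloor n/3\rfloor}\qquad\text{for all even }n\ge8.\tag{4}$$

**Lemma 9.** *Let $G$ be internally 4-edge-connected with $n\ge8$. Let $v,u,w$ be a path that lies on no 4-cycle, and suppose $U=G-u-v$ has no 4-cycle. Let $y,z$ be the neighbours of $w$ other than $u$. Then $U_y=U-w-y$ and $U_z=U-w-z$ are connected and have $\mu=10n-66$. Consequently,*
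$$\operatorname{pm}(U)=\operatorname{pm}(U_y)+\operatorname{pm}(U_z)\le2p(n).$$

*Proof.* Suppose $V(U)$ splits into two nonempty sets joined by at most one edge. The sizes of their edge cuts in $G$ sum to at most $4+2=6$. Both sets must then be single vertices, contrary to $n\ge8$. So $U$ is a core. It has $k=n/2-1$ and $r=n/2-2$, and hence $\mu(U)=10n-33$.

There is no triangle, and no 4-cycle contains the path $v,u,w$. So in $U$ the vertex $w$ has degree two, while $y,z$ have degree three. As shown in the proof of Lemma 4 for $t=1$, both $U_y$ and $U_z$ are connected and have $\mu=\mu(U)-33$. Apply Proposition 6(b). ∎

## 4. Proof of Theorem 1

We use induction on $n$ and write $T=2^{\lfloor n/3\rfloor}$. The theorem holds for $K_4$ and the cube, and for $n=6$ by Theorem 3(a). Assume that $n\ge8$ and that $G$ is Hamiltonian and not the cube. Lemma 7 is available for every $m<n$.

**Case 1: $G$ has a 2-edge cut.** By (1) and Lemma 7,
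$$h_e(G)\le h(G)\le2^{\lfloor|S_1|/3\rfloor+\lfloor|S_2|/3\rfloor}\le T.$$

**Case 2: $G$ is 3-edge-connected but not internally 4-edge-connected.** Label the decomposition so that $e\in E(G_1)$. Each $G_2-f_i$ is non-cubic and has $n_2-2$ vertices of degree three. By (3), induction and Lemma 7,
$$h_e(G)\le2^{\lfloor n_1/3\rfloor+\lfloor(n_2-2)/3\rfloor}\le T.$$

**Case 3: $G$ is internally 4-edge-connected and $G-e$ has a 4-cycle $Q$.** We can avoid the exception in Lemma 8(b). If it occurs, then $u_1u_2,u_3u_4\in E(G)$ and, by symmetry, $e=u_1v_1$. In that event replace $Q$ by $v_3v_4u_4u_3$, which contains neither end of $e$.

Each simple $G_j$ satisfies $h_{e_j}(G_j)\le2^{\lfloor(n-4)/3\rfloor}\le T/2$ by induction. Lemma 7 gives $h(J),h(J')\le2^{\lfloor(n-6)/3\rfloor}=T/4$. Either part of Lemma 8 now yields $h_e(G)\le T$.

**Case 4: $G$ is internally 4-edge-connected and $G-e$ has no 4-cycle.** Let $u$ be an end of $e$, and let $uv,uw$ be its other edges. A 4-cycle containing the path $v,u,w$ would avoid $e$, so none exists. Thus Lemma 9 applies to this path in both directions.

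A Hamiltonian cycle through $e$ omits $uv$ or $uw$, and its complement is a perfect matching. By (4),
$$h_e(G)\le\operatorname{pm}(G-u-v)+\operatorname{pm}(G-u-w)\le4p(n)\le T.\qquad∎$$

## 5. Proof of Theorem 2

Put $\rho(G)=h(G)/2^{n/3}$. Formula (2) gives $h(G_{10})=3\cdot2\cdot2=12$. Thus
$$\rho(K_{3,3})=\tfrac32,\qquad 1<\rho(K_4)=\rho(G_{10})=3\cdot2^{-4/3}<2^{1/3}.$$
For $t\ge2$, the edges lying in every Hamiltonian cycle of $R_t$ are exactly its links, and $\rho(R_t)=1$.

We prove by induction on $n$ that every other subcubic graph has $\rho<1$. The induction hypothesis implies that
$$\rho(G')<2^{1/3}\quad\text{for every smaller subcubic graph }G'\ne K_{3,3}.\tag{5}$$
If $G$ is not cubic, Theorem 1 and Lemma 7 give $h(G)\le2^{(n-1)/3}$. So assume $G$ is cubic and Hamiltonian.

**Case 1: $G$ has a 2-edge cut.** By (1) and Lemma 7, $\rho(G)\le1$. Suppose equality holds, so that $h(J_i)=2^{|S_i|/3}$ for $i=1,2$.

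Let $s_i,t_i$ be the ends of the cut edges in $S_i$. They are nonadjacent. Otherwise $s_it_i$ would lie in no Hamiltonian cycle of $J_i$, since $|S_i|\ge4$, and deleting it would give $h(J_i)\le2^{(|S_i|-2)/3}$.

Hence $G[S_i]+s_it_i$ is a smaller cubic graph in which $s_it_i$ lies in $2^{|S_i|/3}$ Hamiltonian cycles. Its order is therefore divisible by three. By induction, it is either $K_{3,3}$, or some $R_t$ with $s_it_i$ a link. So both sides are chains of copies of $K_{3,3}$ minus an edge, and $G=R_t$ for some $t\ge2$.

**Case 2: $G$ is 3-edge-connected but not internally 4-edge-connected.** Consider a cut edge $f_i=uv$ in $G_2$. Four edges leave $\{u,v\}$, and every component of $G_2-u-v$ receives at least three of them. So $G_2-u-v$ is connected, and its measure $\nu$ is $n_2-3$.

A Hamiltonian cycle of $G_2-f_i$ is determined by the edges it omits from $G_2-u-v$, which form an admissible matching. Proposition 6(a) gives $\beta\le2^{(n_2-3)/3}$. By (3),
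$$\rho(G)\le2^{-1/3}\rho(G_1).$$
The same holds with $G_1$ and $G_2$ exchanged. By (5), we have $\rho(G)<1$ unless both are $K_{3,3}$, in which case $G=G_{10}$.

In the remaining cases $G$ is internally 4-edge-connected. For $n\le6$ it is $K_4$ or $K_{3,3}$, and the cube has $6<2^{8/3}$ Hamiltonian cycles. So assume $n\ge8$ and $G$ is not the cube.

**Case 3: $G$ has a 4-cycle.** Apply Lemma 8. If $n\ne10$, then (5) gives $h(G_j)<\frac12\,2^{n/3}$ for each simple $G_j$. Lemma 7 gives $h(J)+h(J')\le\frac12\,2^{n/3}$. Hence $\rho(G)<1$.

Let $n=10$. In Lemma 8(a), each $G_j$ has $h^*(G_j)\le5$. For $G_j\ne K_{3,3}$ this follows by induction. In $K_{3,3}$, the two new edges extend to a perfect matching, whose complement is a Hamiltonian cycle avoiding both. In Lemma 8(b), the bound is at most $6+2+2$. Either way, $h(G)\le10<2^{10/3}$.

**Case 4: $G$ has girth at least five.** Since $G$ is Hamiltonian, $n\ge12$. Applying Lemma 9 to the three edges at a vertex gives
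$$h(G)\le\operatorname{pm}(G)\le6p(n).$$
For $n=14$ and $n=18$, the bounds are $24<2^{14/3}$ and $60<2^6$. For $n\ge20$ we have $2^{n/33}>3/2$, and hence
$$6p(n)\le\tfrac32\,2^{10n/33}<2^{n/3}.$$

It remains to treat $n\in\{12,16\}$. Write $m=10n-66$ and $p=p(n)$, so that $(m,p)$ is $(54,3)$ or $(94,7)$. We claim that the graphs $U_y,U_z$ of Lemma 9 cannot both have $p$ perfect matchings. Suppose they do.

In both cases $2^{(m-7)/33}<p$. So an open graph with no 4-cycle and $\mu\le m-7$ has fewer than $p$ perfect matchings. This rules out bridges in $U_y$ and $U_z$:

- For a bridge with odd parts, deleting its ends preserves the number of perfect matchings and lowers $\mu$ by at least seven.
- For a bridge with even parts, each part has $\mu\le m-7$. The prime $p$ would then be a product of two smaller integers.

Thus $U_y$ and $U_z$ are cores. The vertex $z$ has degree two in $U_y$. If both its neighbours there had degree three, a branching of type 3 would give
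$$\operatorname{pm}(U_y)\le2\big\lfloor2^{(m-33)/33}\big\rfloor=p-1.$$
So $z$ has a neighbour $z'$ of degree two in $U_y$. In $G$, the third neighbour of $z'$ belongs to $\{u,v,w,y\}$. It is not $y$, since $wyz'z$ would be a 4-cycle. Hence $z'$ has degree at most one in $U_z=G-\{u,v,w,z\}$. This contradicts the fact that $U_z$ is a core, and proves the claim.

Every edge of $G$ therefore lies in at most $2p-1$ perfect matchings, so $h(G)\le3(2p-1)$. For $n=12$ this is $15<2^4$. For $n=16$ it is $39<2^{16/3}$, since $39^3=59319<65536$. ∎
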